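\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\sT}{\mathsf T}
\newcommand{\se}{\mathsf e}
\newcommand{\sH}{\mathsf H}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\title[Fermionic integrals of motion]{Fermionic integrals of motion for the deformed $\widehat{\mathfrak{sl}}_2$ coset algebra}
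\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Mukhin found three commuting families of integrals of motion for the deformed $\widehat{\mathfrak{sl}}_2$ coset algebra, and predicted a fourth one of type $D(2,1;\alpha)$. We construct a fourth family from the fermionic screening currents. For generic parameters we show that it is a polynomial algebra with four generators in every degree, that all four families commute, and that their joint spectrum is simple.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the integrable system attached to the trigonometric deformation of the coset algebra $\cW D(2,1;\alpha)$.

\medskip

The coset algebra has two descriptions by screenings \cite{FS}, and each has an affine extension. One consists of three pairs of bosonic currents $\rho_b,\tau_b$, corresponding to three copies of $\widehat{\mathfrak{sl}}_2$. The other consists of four fermionic currents $\sigma_0,\dots,\sigma_3$, corresponding to $\hat D(2,1;\alpha)$. Feigin, Jimbo and Mukhin \cite{FJM} deformed all these currents. Each bosonic pair yields a family of integrals of motion through the quantum toroidal $\gl_2$ algebra \cite{FJM1}. The main result of \cite{FJM}, the triality, says that the three families commute on a discrete set of sectors of the Fock space. The authors expected a fourth family of type $D(2,1;\alpha)$, and left its construction open.

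Currents commuting with the fermionic screenings were later found in \cite{FJM3}, where the first bosonic integrals are related to $qq$-characters. As far as we know, no integral of motion built from the $\sigma_i$ has been constructed.

\medskip

The kernels of non-local integrals of motion form a commutative subalgebra of an elliptic shuffle algebra. For $\gl_1$ this subalgebra was described in \cite{FO}, \cite{FHHSY}. Trigonometric versions are known for $\gl_n$ \cite{FT} and for $\gl_{m|n}$, $m\ne n$ \cite{FJM4}. Elliptic kernels for simply laced types are studied in \cite{JK}. All these works start from explicit formulas for generators. For $D(2,1;\alpha)$ no such formula is available, and even the existence of kernels has to be proved.

\medskip

For generic deformation parameters we obtain the following results; see Theorems \ref{thm:A} and \ref{thm:main}.
\begin{itemize}
\item On a generic sector, the fermionic kernels form a polynomial algebra with exactly four generators in each degree. It acts faithfully on the Fock space.
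\item The fermionic integrals commute with the three bosonic families.
\item On a generic sector, a combination of the first integrals of any two bosonic families has simple spectrum on each level. Every integral of the four families is a polynomial in it on that level.
\item On every sector, the bosonic families commute with each other and with a commutative fermionic family of the generic size.
\end{itemize}
The proof uses neither the triality nor the $R$ matrix, so it also reproves the commutativity of the bosonic integrals. The normalization of the twist differs slightly from \cite{FJM}; see the end of Section \ref{sec:scr}.

\medskip

Several ideas are borrowed. The uniform notation for the currents follows Kimura and Noshita \cite{KN}. The shuffle algebra is the elliptic version of the one for the quiver of $\C^3/(\Z_2\times\Z_2)$, see \cite{NW}. We filter it by Harder--Narasimhan types, as Franzen and Reineke do for quivers without potential \cite{FR}. The unstable terms are then removed by the vanishing of cohomology of degree zero line bundles, as in Okounkov's construction of stable envelopes \cite{O}. The remaining term is measured by Young's count of colored plane partitions \cite{Y}, and identified by an analog of the fusion maps of \cite{FJM4}. Cancellation of residues up to total differences is the mechanism of \cite{FKSW}, \cite{FJM2}, \cite{FJM}.

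Some questions remain. Our generators are specified by interpolation conditions, and we give closed formulas only for some kernels of degree one. We do not identify the integrals with traces of an $R$ matrix, and we do not treat local integrals of motion.

\medskip

Section \ref{sec:scr} sets up the currents and the integrals. Section \ref{sec:sh} determines the algebra of fermionic kernels. Section \ref{sec:IM} proves the commutativity. The Appendices treat the $\gl_1$ shuffle algebra and the contours of integration.

\section{Screening Currents}\label{sec:scr}
We use the free fields of \cite[Section 3]{FJM}, with levels $k_1+k_2+k_3=-4$. Put
\[
t_j=q^{k_j+2}\quad(j=1,2,3),\qquad p=q^2=t_1t_2t_3 .
\]
We regard the $t_j$ as independent parameters and assume that they are multiplicatively independent. ``Generic'' means outside a countable union of proper analytic subsets.

Identify $\{0,1,2,3\}$ with the group $\Gamma=\Z_2\times\Z_2$. Each sector $\cH_\beta$ is a Fock space, graded by the level, for oscillators with
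\[
[a_{i,n},a_{i,-n}]=n,\qquad [a_{i,n},a_{i+j,-n}]=n\frac{p^nt_j^{-n}-t_j^n}{1-p^n}\quad(j\neq0).
\]
The eigenvalues $\beta_i$ of the zero modes $a_{i,0}$ add up to zero. They will enter only through
\[
\lambda_0=q^{2\beta_0-4},\qquad\lambda_j=q^{2\beta_j}\quad(j\ne0),\qquad\lambda_0\lambda_1\lambda_2\lambda_3=p^{-2}.
\]

A \emph{point} is an element $x=(z,i)$ of the group $\C^\times\times\Gamma$. We call $i$ its color, put $|x|=|z|$, and identify points of color $0$ with numbers. Set
\[
q_j=(t_j,j)\ \ (j\le3),\qquad q_4=p^{-1},\qquad \Pi=\prod_{j=1}^3(1-q_j),\qquad D=(1-q_4)\Pi .
\]
For $A=\sum n_g\,g$ in the group ring, let $\bar A=\sum n_g\,g^{-1}$, and let $[A]_0$ be the part of color $0$. With products taken over the $g$ of color $0$, put
\[
\Lambda[A]=\prod(1-g)^{n_g},\qquad\det[A]=\prod(-g)^{n_g},\qquad\text{so that}\quad\Lambda[A]=\det[A]\,\Lambda[\bar A].
\]
Denominators $1-g$ are expanded in powers of $g$ or $g^{-1}$, whichever is small. Note that $q_1q_2q_3q_4=1$ and $\bar D=D$.

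Define $a_n[A]$ by linearity from $a_n[(z,i)]=z^{-n}a_{i,n}$, and put $a_n[A/(1-g)]=a_n[(1+g)A]/(1-g^{-2n})$. The vertex operators $V[A]=\no{\exp(-\sum_{n\ne0}a_n[A]/n)}$ have contractions $\langle V[A]V[B]\rangle=\Lambda[\Pi\bar AB/(1-p)]$. We set
\[
S_b(x)=V\Bigl[\frac{1-q_4}{1-q_b}\,x\Bigr],\qquad b=1,2,3,4 .
\]
Up to zero modes, $S_4((z,i))$ is $\sigma_i(z)$. The two terms of $\tau_1(z)$ are $S_1(x)$, $S_1(q_1x)$ with $x=(qz,1)$, and those of $\rho_1(z)$ are the same with $x=(qz,3)$. The other bosonic currents are obtained by cyclic permutation. We have
\begin{gather}
\langle S_b(x)S_c(y)\rangle=\Lambda\Bigl[\frac{D}{(1-q_b^{-1})(1-q_c)}\frac yx\Bigr],\label{contr}\\
\no{S_b(x)S_b(q_bx)^{-1}}\ \text{ does not depend on }b.\label{root}
\end{gather}

\medskip

Fix $b$. Put $\hat q_j=q_j$ if $b=4$, and $\hat q_j=q_j^{-1}$ if $b\le3$. Let $P=\prod_{j\ne b}\hat q_j$, so that $P=p$ or $P=q_b$, and assume $|P|<1$. Set
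\[
\Omega_b(x_1,\dots,x_n)=\prod_{k\ne l}\Lambda\Bigl[\frac{1-\sum_{j\neq b}\hat q_j}{1-P}\frac{x_k}{x_l}\Bigr].
\]
For $b=4$, a configuration of degree $N$ consists of $N$ points of each color. For $b\le3$, it consists of $N$ points with colors in $\{0,b\}$ and $N$ points with the other two colors.

Let $s:\Gamma\to\C^\times$, viewed as a function of points. A \emph{weight} of type $b$, degree $N$ and twist $s$ is a function $W=f\Omega_b$ on configurations of degree $N$ with the following properties.
\begin{enumerate}
\item $f$ is symmetric, holomorphic, and invariant under a common rescaling of the points.
\item (Wheel conditions.) $f=0$ if $x_2=\hat q_jx_1$ and $x_3=\hat q_kx_2$, where $j,k,b$ are distinct.
\item $W/\prod_{k\ge2}\langle S_b(x_1)S_b(x_k)\rangle$ is multiplied by $s(x_1)$ under $x_1\to q_bx_1$, that is,
\begin{equation}\label{diff}
W(q_bx_1,x_2,\dots)=s(x_1)\prod_{k\ge2}\Lambda\Bigl[-\frac{D}{1-q_b}\frac{x_k}{x_1}\Bigr]\,W(x_1,x_2,\dots).
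\end{equation}
\end{enumerate}
Unless stated otherwise, the twist is
\begin{equation}\label{twist}
s_i=1/\lambda_i\quad(b=4),\qquad s_i=-1/(p\lambda_i)\quad(b\le3).
\end{equation}

Let $\int_R$ denote the sum over colors and the average over the torus $|x_k|=R$, divided by $n!$, where $n$ is the number of variables. If $|\hat q_j|<1$ for all $j\ne b$, we define
\[
G_b(W)=\int_R W(x)\,\no{\textstyle\prod_kS_b(x_k)} .
\]
This operator preserves the level and does not depend on $R$. For other parameters with $|P|<1$ it is defined by analytic continuation in the positions of the poles of $\Omega_b$. By Lemma \ref{lem:cont} the continuation is regular, since the $t_j$ are multiplicatively independent. Thus all four types of integrals are defined when $|t_1|,|t_2|,|t_3|<1$, which is the range of \cite{FJM}.

\medskip

For $b\le3$, \eqref{diff} reads $f(q_bx_1,\dots)=s(x_1)\prod_{k\ge2}\det[(1-\sum_{j\ne b}\hat q_j)x_1/x_k]\,f$. Hence $f$ is determined by its restriction to points $(y_k,0)$, $(y'_k,j)$, $1\le k\le N$, for one $j\notin\{0,b\}$. With $\theta_b(z)=(z;t_b^2)_\infty(t_b^2/z;t_b^2)_\infty$, a solution is
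\begin{equation}\label{bos}
f=\vartheta\Bigl(\prod_k\frac{y_k}{y_k'}\Bigr)\prod_{k\ne l}\theta_b(py_k/y_l)\,\theta_b(py'_k/y'_l),\qquad
\vartheta(t_b^2z)=\frac{\vartheta(z)}{p\,t_b^2\lambda_0\lambda_bz^2}.
\end{equation}
It satisfies the wheel conditions, because every wheel contains two points with ratio in $p\,q_b^\Z$. The holomorphic functions $\vartheta$ form a two-dimensional space. We denote by $\mathbb G^{(\nu)}_{b,N}$, $\nu=0,1$, the operators corresponding to a basis.

These are the integrals of \cite[Section 5]{FJM} in normal ordered form, labeled here by the index of $\rho_b,\tau_b$. There is one difference. The kernel in \cite[Lemma 5.2]{FJM} gains a factor $q^2$ under the elliptic shift of any variable. The choice \eqref{twist} gives the factor $1$ for the arguments of $\rho_b$ and $q^4$ for those of $\tau_b$. This amounts to multiplying the argument of $\vartheta_\nu$ in \cite{FJM} by $q$. We need this adjustment because the two residues of $\rho_3\rho_1$ which have to cancel lie at arguments of $\rho_1$ with ratio $t_1^2$. No integrality condition on $\beta$ is imposed.

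\section{Shuffle Algebra of Type $D(2,1;\alpha)$}\label{sec:sh}
In this section we determine all weights of type $4$. We assume only that $|p|<1$.

Let $\theta(g)=(g;p)_\infty(p/g;p)_\infty$ if $g$ has color $0$, and $\theta(g)=1$ otherwise. Put $\zeta(g)=\theta(q_1g)\theta(q_2g)\theta(q_3g)/\theta(g)$. Then
\begin{equation}\label{zeta}
\langle S_4(x)S_4(y)\rangle=\zeta(x/y)\,\Omega_4(x,y),
\end{equation}
and \eqref{diff} becomes
\begin{equation}\label{mult}
f(px_1,x_2,\dots)=\lambda(x_1)\prod_{k\ge2}\frac{\zeta(px_1/x_k)}{\zeta(x_1/x_k)}\,f(x_1,x_2,\dots).
\end{equation}
Under $g\to pg$, the ratio $\zeta(g)/\zeta(g^{-1})$ is multiplied by $\eta(g)$, where $\eta=p^{-1}$ on color $0$ and $\eta=p/t_j^2$ on color $j$. The product of the four values is $1$. Therefore the spaces $\cA_N$ of functions $f$ of degree $N$ form an algebra $\cA=\bigoplus_N\cA_N$ under
\[
(f*g)(x)=\sum_{x=x'\sqcup x''}f(x')g(x'')\prod_{u\in x',\,v\in x''}\zeta(u/v).
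\]

Here is an element of $\cA_1$. Let $x_i$ be the coordinate of the point of color $i$. Write $(\lambda_0,\dots,\lambda_3)=(1/ac,\,a/pc,\,c/b,\,bc/p)$, $Y=x_0x_1/x_2x_3$, $\phi_c(Y)=\theta(cY)/\theta(c)\theta(Y)$, and $A_\pm=\prod_{i\le1<j}\theta(t_{i+j}(x_i/x_j)^{\pm1})$. Since $A_+=A_-$ at $Y=1$, the function
\[
\theta(ax_0/x_1)\,\theta(bx_2/x_3)\bigl(\phi_{ct_1}(Y)A_+-\phi_{c/t_1}(Y)A_-\bigr)
\]
is holomorphic. It satisfies \eqref{mult}, and each $A_\pm$ satisfies the wheel conditions.

\medskip

We now pass to sheaves on $E=\C^\times/p^\Z$. For $\bd\in\Z_{\ge0}^\Gamma$, let $X_\bd=\prod_iE^{(d_i)}$ be the product of symmetric powers, and put $\delta=(1,1,1,1)$. An \emph{arrow} is a pair of points $x\to q_jx$, $j\le3$, in $E\times\Gamma$. A wheel is a triangle of arrows of three different types. Let $\cI_\bd\subset\cO_{X_\bd}$ be the ideal of the configurations containing a wheel.

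A composition $\gamma=(\bd^1,\dots,\bd^r)$ of $\bd$ gives a finite flat map $\pi_\gamma:\prod_jX_{\bd^j}\to X_\bd$. Let $\Delta_\gamma$ be the divisor where points of two different groups coincide. Let $Z_\gamma$ be the divisor where an arrow goes from an earlier group to a later one. Summation over the fibers gives a map
\[
\pi_{\gamma*}\bigl((\cI_{\bd^1}\boxtimes\dots\boxtimes\cI_{\bd^r})(\Delta_\gamma-Z_\gamma)\bigr)\longrightarrow\cI_\bd ,
\]
whose image we denote by $\cI_{\bd^1}*\dots*\cI_{\bd^r}$. We shall use two local properties.
\begin{itemize}
\item[(L1)] Suppose a configuration has two parts with no common points and no arrows between them. Then near it $\cI$ is the $*$ product of the ideals of the parts, in either order.
\item[(L2)] In logarithmic coordinates, the completed stalks of all these ideals depend only on the pattern of arrows and coincidences.
\end{itemize}

Symmetric holomorphic functions satisfying \eqref{mult}, for any $\lambda\in(\C^\times)^\Gamma$, are the local sections of a line bundle $\cL_\bd(\lambda)$. Division by the product of the $\zeta$'s gives
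\begin{equation}\label{fact}
\pi_\gamma^*\cL_\bd(\lambda)(\Delta_\gamma-Z_\gamma)\cong\cL_{\bd^1}(\lambda)\boxtimes\cL_{\bd^2}(\lambda')\boxtimes\cdots
\end{equation}
with modified twists $\lambda',\dots$. Under a simultaneous shift of all points by $p$, a section is multiplied by $\mu=\prod_k\lambda(x_k)\prod_{k<l}\eta(x_k/x_l)$. For $\bd=N\delta$ and $\prod\lambda_i=p^{-2}$ we get $\mu=1$, so global sections are scale invariant. Thus $\cA_N=H^0(\cI_{N\delta}\otimes\cL_{N\delta})$.

All of this has a \emph{one-color} version, with $\Gamma$ trivial and $q_1,q_2,q_3$ replaced by multiplicatively independent numbers $w_1,w_2,w_3$ with product $p$. It is reviewed in Appendix \ref{app:gl1}.

\begin{lem}\label{lem:van}
Let $\mathcal F$ be a coherent sheaf on $X_\bd$, equivariant under translations by $E$. If $\mu\notin p^\Z$, then $H^*(\mathcal F\otimes\cL_\bd)=0$.
\end{lem}
\begin{proof}
Pull $\mathcal F\otimes\cL_\bd$ back by the action map $E\times X_\bd\to X_\bd$. The result is its external product with a non-trivial line bundle of degree zero on $E$, so it has no cohomology. But the action map is isomorphic to a projection, so this cohomology is $H^*(E,\cO)\otimes H^*(\mathcal F\otimes\cL_\bd)$.
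\end{proof}

Let $\omega$ be a real linear function of $\bd$, and call $\omega(\bd)/|\bd|$ the slope of $\bd$, where $|\bd|=\sum d_i$. Let $\cU_\bd=\sum\cI_{\bd'}*\cI_{\bd-\bd'}$, summed over the $\bd'$ of greater slope than $\bd$, and put $\cQ_\bd=\cI_\bd/\cU_\bd$.

\begin{lem}\label{lem:HN}
The sheaf $\cI_\bd$ has a filtration with quotients
\[
\pi_{\gamma*}\bigl((\cQ_{\bd^1}\boxtimes\dots\boxtimes\cQ_{\bd^r})(\Delta_\gamma-Z_\gamma)\bigr),
\]
one for each composition $\gamma$ with strictly decreasing slopes. Those with $r\ge2$ filter $\cU_\bd$.
\end{lem}
\begin{proof}
Attach to a composition the polygon through the points $(|\be|,\omega(\be))$, where $\be$ runs over its partial sums. By associativity, any $*$ product is contained in the product for a composition with decreasing slopes, whose polygon is the concave hull of the original one. Order the compositions with decreasing slopes by the area under the polygon, breaking ties arbitrarily. Let $\mathcal F_{\ge\gamma}$ and $\mathcal F_{>\gamma}$ be the corresponding sums of products. Replacing a factor $\cI_{\bd^j}$ by $\cU_{\bd^j}$ raises the hull. Hence the sheaf in the statement maps onto $\mathcal F_{\ge\gamma}/\mathcal F_{>\gamma}$.

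To prove injectivity, pull sections of $\cI_\bd$ back by $\pi_\gamma$, project them to $\boxtimes_j\cQ_{\bd^j}$, and restrict to the complement of $\Delta_\gamma\cup Z_\gamma$. Consider a section of the product for $\gamma'=(\mathbf c^1,\mathbf c^2,\dots)\ge\gamma$. Its pullback is a sum over matrices $(\be^{ij})$ with $\sum_j\be^{ij}=\mathbf c^i$ and $\sum_i\be^{ij}=\bd^j$. The corresponding term lies in $\boxtimes_j(\cI_{\be^{1j}}*\cI_{\be^{2j}}*\cdots)$. It projects to zero unless every non-zero sum $\be^{1j}+\dots+\be^{ij}$ has slope at most that of $\bd^j$.

In that case the polygon of $\gamma'$ lies weakly below that of $\gamma$, so the two coincide. Since the slopes decrease strictly, the matrix is then diagonal and $\gamma'=\gamma$. So our map kills $\mathcal F_{>\gamma}$, and on the sheaf in the statement it is just the restriction to the complement of $\Delta_\gamma\cup Z_\gamma$.

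This restriction is injective. Indeed, the associated subvarieties of $\boxtimes_j\cQ_{\bd^j}$ are stable under independent translations of the $r$ groups, so none lies in $\Delta_\gamma\cup Z_\gamma$.
\end{proof}

Let $\sH\subset X_\bd$ be the divisor of configurations containing the point $1$ of color $0$. The series
\[
\cZ_m=\sum_\bd\chi\bigl(\cI_\bd\otimes\cL_\bd(m\sH)\bigr)z^\bd
\]
does not depend on $\lambda$. Place the box $(a,b,c)\in\Z_{\ge0}^3$ of a plane partition $\varpi$ at the point $q_1^aq_2^bq_3^c$, and let $\bd(\varpi)$ count its boxes by color. Put $M(a,z)=\prod_{n\ge1}(1-az^n)^{-n}$. The uncolored generating function of plane partitions is $M(1,z)$.

\begin{prop}\label{prop:count}
In both the four-color and the one-color case, $\cZ_m=\bigl(\sum_\varpi z^{\bd(\varpi)}\bigr)^m$ for $m\ge0$.
\end{prop}
\begin{proof}
Lemma \ref{lem:van} with generic $\lambda$ gives $\cZ_0=1$. Add one point of a new color $\infty$, with arrows $(z,\infty)\to(z,0)$ and no new wheels. Take $\omega=d_\infty$. The proof of Lemma \ref{lem:HN} applies unchanged, and by equivariance we may fix the new point at $1$. The quotient $\cQ$ becomes
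\[
\mathcal M_\bd=\cI_\bd\Big/\sum_{\bd''\ne0}\cI_{\bd-\bd''}*\cI_{\bd''}(-\sH).
\]
By (L1) it is supported on the finitely many configurations connected to $1$ by arrows. These are multisets $\be$ in the lattice $\Z^3/(1,1,1)$. By (L2), the length $\ell(\be)$ of the stalk is the same in the four-color case, in the one-color case, and in the one-color case with $E$ replaced by $\C^\times$.

The compositions with decreasing slopes have at most two parts, the first containing the new point. By \eqref{fact} we get $\cZ_{m+1}=\cZ_m\sum_\be\ell(\be)z^{\bd(\be)}$. It remains to show that $\ell(\be)$ is the number of plane partitions whose boxes occupy $\be$.

For the lower bound we work on $\C^\times$, over $\C(w_1,w_2)$ with $w_1w_2w_3=1$. The shuffle algebra with wheel conditions is isomorphic, by $x^n\mapsto e_n$, to the subalgebra of quantum toroidal $\gl_1$ generated by the modes of $e(z)$ \cite{N}, \cite{S}. The latter algebra has the MacMahon module \cite{FJMM}. It has a basis of plane partitions, and $e(z)$ adds each admissible box with a non-zero coefficient times the delta function at the position of the box.

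So $f\mapsto f|\emptyset\rangle$ is onto. Multiplying $f$ by a symmetric Laurent polynomial $h$ multiplies the coefficient of $|\varpi\rangle$ by $h(\varpi)$. As $\prod_k(x_k-1)$ vanishes on every non-empty $\varpi$, the map factors through $\mathcal M$. This proves the lower bound.

If the bound were strict for some $\be$, then in the one-color case the coefficient of $z^{|\be|}$ in $\cZ_m$ would exceed that in $M(1,z)^m$ for all $m\ge1$. This contradicts Proposition \ref{prop:gl1}(ii).
\end{proof}

From now on $\omega$ is close to $(4,1,-2,-3)$, and its kernel in $\Z^4$ is $\Z\delta$. Consider four \emph{clusters} $C_v$, each with one point of every color, and four triples $w_v=(w_{v,1},w_{v,2},w_{v,3})$:
\begin{align*}
C_1&=(1+q_2)(1+q_1),&w_1&=(t_2^2,\ t_1^2,\ t_3/t_1t_2),\\
C_2&=(1+q_3)(1+q_1),&w_2&=(t_3^2,\ t_1^2,\ t_2/t_1t_3),\\
C_3&=(1+q_2)(1+q_3/q_2),&w_3&=(t_2^2,\ t_3^2/t_2^2,\ t_1t_2/t_3),\\
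C_4&=(1+q_3)(1+q_2/q_3),&w_4&=(t_3^2,\ t_2^2/t_3^2,\ t_1t_3/t_2).
\end{align*}
They satisfy
\begin{equation}\label{orth}
[\Pi\,\bar C_vC_{v'}]_0=\delta_{v,v'}\prod_{i=1}^3(1-w_{v,i}).
\end{equation}
For $v=1$ this follows from $\Pi\bar C_1=(1-t_1^2)(1-t_2^2)(1-q_3)/q_1q_2$, because $C_2,C_3,C_4$ contain $1$ and $q_3$. For $v=3$ and $v'=3,4$ use $\Pi\bar C_3=(1-t_2^2)(1-q_1)(1-q_3)(q_2^{-1}+q_3^{-1})$. The other cases follow from the symmetry $2\leftrightarrow3$ and from $\bar\Pi=-\Pi/p$.

Let $\zeta_v$ be the one-color function $\zeta$ with parameters $w_v$. Define $\kappa_{vv'}$ by
\[
\prod_{x\in C_v,\,x'\in C_{v'}}\zeta(zx/x')=\kappa_{vv'}(z)\,\zeta_v(z)^{\delta_{v,v'}} .
\]
With $A=q_1+q_2+q_3-1$ we have $\Pi=p\bar A-A$, and likewise for each triple $w_v$. Since $\theta(g)=\theta(p/g)$, \eqref{orth} gives $\kappa_{vv'}(z)=\kappa_{v'v}(1/z)$.

Let $f$ be a local section of $\cI_\delta\otimes\cL_\delta$. For $v=3,4$, put $\ev_vf(z)=f(zC_v)$. The clusters $C_1,C_2$ contain two wheels each, so $f$ vanishes on them. For these we put $\ev_vf(z)=(x\partial_xf)(zC_v)$, where $x$ is the variable placed at $zq_1q_2$ or $zq_1q_3$ respectively. Each $\ev_v$ is $\cO$-linear, with values in $\cO_E$.

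\begin{lem}\label{lem:ev}
The map $(\ev_v):\cI_\delta\otimes\cL_\delta\to\bigoplus_v\cO_E$ is onto and kills $\cU_\delta$.
\end{lem}
\begin{proof}
The four curves $\{zC_v\}$ are disjoint. The clusters $C_3,C_4$ contain no wheel. Near $C_1$, the function $\log(x_3/q_1q_2x_0)$ vanishes on both wheels and has $\ev_1=1$, and similarly for $C_2$. This proves surjectivity.

The sets of colors with $\omega>0$ are
\[
\{0\},\ \{1\},\ \{0,1\},\ \{0,2\},\ \{0,3\},\ \{0,1,2\},\ \{0,1,3\}.
\]
The arrows of $C_3$ are $0\to2$, $0\to3$, $1\to3$, and each set has an outgoing arrow. The arrows of $C_1$ are $0\to1\to3$, $0\to2\to3$, $3\to0$. Each set has two outgoing arrows, except for $\{1\}$ and $\{0,1,3\}$. These have one, and in addition the set or its complement is a wheel. So $\cU_\delta$ vanishes to the second order along $C_1$. For $C_2,C_4$ exchange $2$ and $3$.
\end{proof}

Near a configuration $z_1C_{v_1}\sqcup\dots\sqcup z_NC_{v_N}$ with generic $z_a$, the ideal $\cI_{N\delta}$ is the external product of copies of $\cI_\delta$. Define $\ev f$ to be the collection of the meromorphic functions
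\[
(\ev_{v_1}\otimes\dots\otimes\ev_{v_N})f\Big/\prod_{a<b}\kappa_{v_av_b}(z_a/z_b),\qquad v_1\le\dots\le v_N .
\]
Let $\cA^{(v)}$ be the one-color algebra with parameters $w_v$. By Proposition \ref{prop:gl1} it is the polynomial algebra in $\epsilon_{v,N}=\prod_{a\ne b}\theta(w_{v,1}z_a/z_b)$, $N\ge1$.

\begin{thm}\label{thm:A}
Assume that $\prod_i\lambda_i^{d_i}\notin t_1^\Z t_2^\Z t_3^\Z$ for all $\bd\in\Z^4\setminus\Z\delta$. Then $\ev$ is an isomorphism of graded algebras
\[
\cA\ \cong\ \cA^{(1)}\otimes\cA^{(2)}\otimes\cA^{(3)}\otimes\cA^{(4)} .
\]
In particular, there is a unique $F_{v,N}\in\cA_N$ with $\ev F_{v,N}=\epsilon_{v,N}$, and $\cA$ is the polynomial algebra in the $F_{v,N}$, $1\le v\le4$, $N\ge1$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:HN} to $N\delta$. If $r\ge2$, then $\omega(\bd^1)>0$, so $\bd^1\notin\Z\delta$. By \eqref{fact} and Lemma \ref{lem:van}, the corresponding quotient tensored with $\cL_{N\delta}$ has no cohomology. Hence
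\begin{equation}\label{AQ}
\cA_N=H^0(\cQ_{N\delta}\otimes\cL_{N\delta}).
\end{equation}

Consider a term of a shuffle product, with left variables $x'$, near a union of clusters. Suppose that $\omega(x')>0$, or that $\omega(x')=0$ and $x'$ is not a union of clusters. Then $x'$ meets some cluster in a set with $\omega>0$, and $\ev$ kills the term by Lemma \ref{lem:ev}. Thus $\ev$ is defined on $\cQ_{N\delta}\otimes\cL_{N\delta}$. By the symmetry of $\kappa$, it takes $*$ to the tensor product of the four one-color shuffle products.

Let $\cQ'\subset\cQ_{N\delta}$ be the image of $\cI_\delta*\dots*\cI_\delta$. By Lemma \ref{lem:ev} and Proposition \ref{prop:gl1}(iii), $\ev$ maps $\cQ'\otimes\cL_{N\delta}$ onto
\[
\mathcal R_N=\bigoplus_{n_1+\dots+n_4=N}\iota_*\bigl(\cW^{(1)}_{n_1}\boxtimes\dots\boxtimes\cW^{(4)}_{n_4}\bigr).
\]
Here $\cW^{(v)}_n=\cI_n\otimes\cL_n(1)$ is the one-color sheaf with parameters $w_v$, and $\iota:\prod_vE^{(n_v)}\to X_{N\delta}$ places the clusters. Since the point of color $0$ in $C_v$ is $1$, Proposition \ref{prop:count} gives $\sum_N\chi(\mathcal R_N(m\sH))\,\mathsf z^N=M(1,\mathsf z)^{4m}$.

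On the other hand, Young's theorem \cite{Y} states that
\[
\sum_\varpi z^{\bd(\varpi)}=M(1,\mathsf z)^4\,\frac{\widetilde M(z_1z_2)\widetilde M(z_1z_3)\widetilde M(z_2z_3)}{\widetilde M(-z_1)\widetilde M(-z_2)\widetilde M(-z_3)\widetilde M(-z_1z_2z_3)},
\]
where $\mathsf z=z_0z_1z_2z_3$ and $\widetilde M(a)=M(a,\mathsf z)M(a^{-1},\mathsf z)$. By Lemma \ref{lem:HN} and \eqref{fact}, $\cZ_m$ is the product, over all slopes, of the series $\sum\chi(\cQ_\bd\otimes\cL_\bd(m\sH))z^\bd$ of that slope. Take logarithms and keep the monomials of slope zero, which are the powers of $\mathsf z$. Proposition \ref{prop:count} then gives
\[
\sum_N\chi\bigl(\cQ_{N\delta}\otimes\cL_{N\delta}(m\sH)\bigr)\mathsf z^N=M(1,\mathsf z)^{4m}.
\]

By (L1), in a configuration from the support of $\cQ_{N\delta}$ every connected component has $\omega=0$, and so contains a point of color $0$. Hence the support is finite over $E^{(N)}$, and $\sH$ is ample on it. The sheaf $\cQ_{N\delta}\otimes\cL_{N\delta}$ and its subquotient $\mathcal R_N$ have the same Hilbert polynomial. Therefore $\cQ'=\cQ_{N\delta}$, and $\ev$ is an isomorphism onto $\mathcal R_N$. Now take global sections and use \eqref{AQ}.
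\end{proof}

\section{Integrals of Motion}\label{sec:IM}
We first realize $\cA$ on the Fock space.

\begin{prop}\label{prop:hom}
Let $|t_1|,|t_2|,|t_3|<1$. For every $\lambda$, the map $f\mapsto G_4(f\Omega_4)$ is an injective homomorphism $\cA\to\mathrm{End}\,\cH_\beta$.
\end{prop}
\begin{proof}
The contractions \eqref{zeta} converge for $|y|\le|x|$. So a product of two integrals can be taken over one torus, and symmetrizing the integrand gives the shuffle product.

By \eqref{orth} the Heisenberg algebra is non-degenerate. Hence the matrix elements of $\no{\prod S_4(x_k)}$ span all polynomials in the power sums, of non-zero degrees, of the points of each color. On the unit circle these functions separate configurations of all sizes, and they are closed under conjugation. Injectivity follows from the Stone--Weierstrass theorem.
\end{proof}

It is hard to compare two general integrals directly, since their contours are tori in disjoint ranges of parameters. We compare each of them with the first bosonic integrals instead. These turn out to be rational in all parameters, after a change of basis.

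Fix $c\le3$, and let $s$ be the bosonic twist \eqref{twist}. Consider pairs $(y,y')$ in which $y$ has color in $\{0,c\}$ and $y'$ does not. A scale invariant function of such a pair is a collection of four functions of $w=y'/y$. Let $\cP_m$ be the space of collections of Laurent polynomials with exponents in $[-m,m]$, and let $\cP=\bigcup_m\cP_m$. The matrix elements of the level preserving part $U(y,y')$ of $\no{S_c(y)S_c(y')}$ lie in $\cP$.

If $w$ has color $j$, the coefficient in \eqref{diff} is
\[
R(y,y')=s(y)\,\Lambda\Bigl[-\frac D{1-q_c}w\Bigr]=s(y)\frac{1-q_jw}{1-q_jq_4w}.
\]
Define $\sT_1\phi=R(y,y')\phi(q_cy,y')$ and $\sT_2\phi=R(y',y)\phi(y,q_cy')$. Then
\[
\sT_1\sT_2\phi=\sT_2\sT_1\phi=p\,s(y)s(y')\phi(q_cy,q_cy'),\qquad(\sT_1\sT_2)^2=1 .
\]
Put $\se=(1+\sT_1\sT_2)/2$. Let $\cN$ be the space of $\phi\in\se\cP$ with $\sT_1\phi\in\cP$. Equivalently, $\phi(1,q_j)=0$ for both $j\notin\{0,c\}$.

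Call a linear functional $L$ on $\cP$ \emph{closed} if $L\se=L$ and $L$ kills $(1-\sT_1)\cN$. Let $\mathbb H_c$ be the space of operators $L(U)$ with $L$ closed.

\begin{lem}\label{lem:H}
For generic parameters, $\mathbb H_c$ is spanned by two operators whose matrix elements are rational in $t$ and $\lambda$. If $|t_c|<1$, it is also spanned by $\mathbb G^{(0)}_{c,1}$ and $\mathbb G^{(1)}_{c,1}$.
\end{lem}
\begin{proof}
On a leading term $w^k$ at $0$ or at $\infty$, the operator $\sT_1^2$ acts by $s_0s_ct_c^{-2k}$ or by $p^2s_0s_ct_c^{-2k}$. So generically $1-\sT_1$ preserves the lowest and the highest exponent. Since $\cN\cap\cP_m$ has codimension $2$ in $\se\cP_m$, and $\cN\cap\cP_0=0$, we get
\[
\se\cP_m=\se\cP_0\oplus(1-\sT_1)(\cN\cap\cP_m).
\]
This decomposition is rational in the parameters, which proves the first claim.

Let $W$ be a weight of type $c$ and degree one, and assume $|\hat q_j|<1$ for $j\ne c$. By \eqref{diff}, $W\sT_i\phi$ is a shift of $W\phi$. The only poles of $W$ in $1\le|w|\le|q_c|^{-1}$ are the simple poles $w=q_j$, where the elements of $\cN$ vanish. Hence $\phi\mapsto\int_1W\phi$ is closed. The two weights \eqref{bos} give independent functionals, so they span the closed ones. This persists generically under analytic continuation.
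\end{proof}

Now let $\{b,c,d,e\}=\{1,2,3,4\}$ with $c\le3$. By \eqref{contr}, the two contractions of $S_b(x)$ and $S_c(y)$ are rational functions, and
\[
\langle S_b(x)S_c(y)\rangle=\varepsilon(x,y)\langle S_c(y)S_b(x)\rangle,\qquad\varepsilon(x,y)=\det\bigl[-q_b(1-q_d)(1-q_e)y/x\bigr].
\]
For a weight $W$ of type $b$, put $W^y=W\prod_k\varepsilon(x_k,y)$. Let $y$ have color $i$, and let $n_j$, $X_j$ be the number and the product of the coordinates of the points of color $j$. Then
\begin{equation}\label{eps}
\prod_k\varepsilon(x_k,y)=\frac{X_iX_{i+c}}{X_{i+d}X_{i+e}}\quad(b=4),\qquad\prod_k\varepsilon(x_k,y)=q_4^{\,n_{i+b}-n_{i+c}}\quad(b\le3).
\end{equation}
So $W^y$ is a weight which depends only on the color of $y$. Its twist at $x$ is that of $W$ multiplied by $\det[-Dy/((1-q_c)x)]$.

\begin{lem}\label{lem:total}
Assume $|\hat q_j|<1$ for $j\ne b$, and $|\hat q_c|<|\hat q_d\hat q_e|$. Let $W$ be a weight of type $b$ with an arbitrary twist $\tilde s$. Put $s'=-\tilde s/p$ if $b=4$, and $s'=\tilde s$ otherwise. Then
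\[
G_b(W)S_c(y)-S_c(y)G_b(W^y)=\Xi(y)-s'(y)\,\Xi(q_cy).
\]
Up to constants and shifts of $y$, the current $\Xi(y)$ is a sum of two integrals, over tori, of residues of the integrand of $G_b(W)S_c(y)$.
\end{lem}
The proof is given in Appendix \ref{app:total}.

\begin{prop}\label{prop:comm}
For generic parameters and $b\ne c$, every $G_b(W)$ commutes with $\mathbb H_c$.
\end{prop}
\begin{proof}
The domain $|P|<1$ is connected. Outside a proper analytic subset, the weights of a given degree form a holomorphic vector bundle over it. By Lemmas \ref{lem:H} and \ref{lem:cont} the commutator is meromorphic. So we may work under the assumptions of Lemma \ref{lem:total}.

For a pair $(y,y')$ as above, \eqref{eps} gives $(W^y)^{y'}=W$. Move $G_b(W)$ through $S_c(y)$ and then through $S_c(y')$ by Lemma \ref{lem:total}. Let $\Xi'$ be the current attached to $W^y$, and divide by the power series $\langle S_c(y)S_c(y')\rangle$. We obtain
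\begin{equation}\label{comm}
[G_b(W),U]=(1-\sT_1)\psi+(1-\sT_2)\psi',
\end{equation}
where $\psi$ and $\psi'$ are the level preserving parts of
\[
\frac{\Xi(y)S_c(y')}{\langle S_c(y)S_c(y')\rangle}\qquad\text{and}\qquad\frac{S_c(y)\Xi'(y')}{\langle S_c(y)S_c(y')\rangle}.
\]
For the second term, the contractions contribute $\Lambda[\bar A]$ with $A=-Dy/((1-q_c)y')$. The twist of $W^y$ contributes $s(y')\det[A]$. Their product is $R(y',y)$, as required.

Fix a matrix element. For small $|w|$, the series $\psi,\psi'$ are torus integrals of the form considered in Lemma \ref{lem:cont}. Here $y$, respectively $y'$, is a vertex of the graph, and $w$ enters only edges at this vertex, all with the same direction. Hence $\psi,\psi'$ are meromorphic on $\C^\times$, with poles on finitely many orbits of $P^\Z$. Such an orbit meets an orbit of $q_c^\Z$ at most once.

Let $C\in\cP$ be the left side of \eqref{comm}. On the image of $\se$ we have $\sT_2=\sT_1^{-1}$, so
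\[
\se C=(1-\sT_1)\Psi,\qquad\Psi=\se\psi-\sT_1^{-1}\se\psi' .
\]
The function $\Psi$ has finitely many poles on each orbit of $(y,y')\mapsto(q_cy,y')$. Suppose that it has some. Since $\se C$ is regular, $R$ must vanish just before the first pole, and must have a pole at the last one. But the zeros $w=q_j^{-1}$ and the poles $w=(q_jq_4)^{-1}$ of $R$ lie on different orbits. Therefore $\Psi$ is holomorphic on $\C^\times$.

As $R$ has finite non-zero limits at $0$ and $\infty$, and $|q_c|\ne1$, the equation shows that $\Psi$ has polynomial growth at both ends. Thus $\Psi\in\cN$, and $L(C)=0$ for every closed $L$.
\end{proof}

\begin{prop}\label{prop:simple}
Let $c\ne c'$. For generic parameters, a generic element of $\mathbb H_c+\mathbb H_{c'}$ has simple spectrum on each level.
\end{prop}
\begin{proof}
By symmetry take $\{c,c'\}=\{2,3\}$, and fix a level. By Lemma \ref{lem:H} it suffices to find one set of parameters with this property. Take generic $t$ with $|t_j|<1$, and let $s_i$ be proportional to $h^{\omega_i}$, where $\omega=(4,1,-2,-3)$ and $h\to0$. Then $s_0s_c\to0$ for $c=2,3$. So for $j\notin\{0,c\}$ and small $h$, the series
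\[
L_j(\phi)=\sum_{m\ge0}(\sT_1^m\se\phi)(1,q_j)
\]
converges on a given $\cP_n$. It is closed there, because it telescopes on $(1-\sT_1)\cN$.

Let $\mathsf s_m=s_0s_cs_0\cdots$, with $m$ factors. The terms of $L_j(U)$ are $\mathsf s_mU(q_c^m,q_j)$ and $s_j\mathsf s_{m+1}U(q_c^{m+1},q_cq_j)$, with non-zero coefficients independent of $h$. Increasing $m$ by $2$ raises the order in $h$. The orders of the terms with $m=0,1$ are
\[
0,\qquad\omega_0,\qquad\omega_0+\omega_j,\qquad\omega_0+\omega_c+\omega_j .
\]
For $j=1$ the first is strictly smallest, and the leading term is $U(1,q_1)$. For $\{c,j\}=\{2,3\}$ the last is strictly smallest, and the leading term is $U(q_c^2,q_cq_j)=U(1,q_j/q_c)$. After rescaling, the four operators $L_j(U)$ therefore tend to the constant terms in $z$ of
\[
V\Bigl[\frac{1-q_4}{1-w_{v,1}}\,zC_v\Bigr],\qquad v=1,2,3,4 .
\]

By \eqref{orth}, the modes $a_n[C_v]$ form four commuting Heisenberg algebras, and $\cH_\beta$ is the tensor product of their Fock spaces. The $v$th operator acts on the $v$th factor. Its matrix is polynomial in the coefficients of its self-contraction
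\[
\Lambda\Bigl[\frac{(1-w_2)(1-w_3)\bigl(1-(w_1w_2w_3)^{-1}\bigr)}{1-w_1^{-1}}\frac{z'}z\Bigr],\qquad w_i=w_{v,i}.
\]
As $w_1\to\infty$ it becomes the Macdonald operator on symmetric functions. The eigenvalues of the latter are $1-(1-w_2)(1-w_3)\sum_{(a,b)\in\nu}w_2^{a-1}w_3^{b-1}$, one for each partition $\nu$; see \cite[Section 3]{FHHSY}. They are distinct. So for generic $t$ a generic combination of the four limits has simple spectrum on our level, and the same holds for small $h$.
\end{proof}

We can now extend the triality to all four families.

\begin{thm}\label{thm:main}
Let $t_1,t_2,t_3$ be generic, with $|t_j|<1$.

\textup{(i)} On a generic sector $\cH_\beta$,
\[
[G_b(W),G_{b'}(W')]=0\qquad(b,b'=1,2,3,4)
\]
for all weights $W,W'$. The fermionic integrals $G_4(F_{v,N}\Omega_4)$, $1\le v\le4$, $N\ge1$, are algebraically independent and generate all integrals of type $4$. For $c\ne c'$, a generic combination of $\mathbb G^{(\nu)}_{c,1}$, $\mathbb G^{(\nu)}_{c',1}$ \textup($\nu=0,1$\textup) has simple spectrum on each level.

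\textup{(ii)} On every sector, the $\mathbb G^{(\nu)}_{b,N}$ commute with each other. They also commute with a faithfully acting commutative graded subalgebra of $\cA$ with Hilbert series $\prod_{N\ge1}(1-z^N)^{-4}$.
\end{thm}
\begin{proof}
(i) Fix a level, and let $\mathcal C_c$ be the commutant of $\mathbb H_c$ on it. By Proposition \ref{prop:simple}, $\mathcal C_c\cap\mathcal C_{c'}$ is commutative for $c\ne c'$. By Proposition \ref{prop:comm}, $G_b(W)\in\mathcal C_c$ for $c\ne b$.

Let $\{b,c,c'\}=\{1,2,3\}$. By Lemma \ref{lem:H}, $\mathbb H_b$ consists of integrals of type $b$. So both $G_b(W)$ and $\mathbb H_b$ lie in $\mathcal C_c\cap\mathcal C_{c'}$, whence $G_b(W)\in\mathcal C_b$. Thus all integrals of the four types lie in the commutative algebra $\mathcal C_1\cap\mathcal C_2\cap\mathcal C_3$. The other claims follow from Theorem \ref{thm:A}, Proposition \ref{prop:hom}, Lemma \ref{lem:H} and Proposition \ref{prop:simple}.

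(ii) Choose a holomorphic curve through the given $\lambda$ which lies in none of the exceptional subsets of (i). Along it, the generic spaces $\cA_N$ have limits of the same dimension at $\lambda$. These limits form a subalgebra of $\cA$. The weights \eqref{bos} and the operators depend holomorphically on $\lambda$, so the commutation relations pass to the limit. The action is faithful by Proposition \ref{prop:hom}.
\end{proof}

\appendix
\section{Shuffle algebra of type $\gl_1$}\label{app:gl1}
We collect the facts needed in the one-color case. Here $\zeta(z)=\prod_i\theta(w_iz)/\theta(z)$, $\cW_n=\cI_n\otimes\cL_n(1)$, and $\epsilon_n=\prod_{a\ne b}\theta(w_1z_a/z_b)\in H^0(\cW_n)$. Part (i) below is due to \cite{FO}, \cite{FHHSY}. We repeat their Gordon filtration argument, since we need it for sheaves.

\begin{prop}\label{prop:gl1}
\textup{(i)} $\bigoplus_nH^0(\cW_n)$ is the polynomial algebra in the $\epsilon_n$.

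\textup{(ii)} For large $m$, $\chi(\cW_n(m\sH))$ is at most the coefficient of $z^n$ in $M(1,z)^m$.

\textup{(iii)} $\cI_n=\cI_1*\dots*\cI_1$.
\end{prop}
\begin{proof}
On $\C^\times$, the shuffle algebra with wheel conditions is generated by its elements of degree one \cite{N}. By (L2) this gives (iii).

Let $\nu$ be a partition of $n$ with $m_k$ parts equal to $k$. Let $\varphi_\nu$ be the restriction to strings $y_a,w_1y_a,\dots,w_1^{\nu_a-1}y_a$. Put $\mathcal G_\nu=\bigcap_{\mu>\nu}\ker\varphi_\mu\subset\cW_n$, in the lexicographic order. For a local section $f$ of $\mathcal G_\nu$, two strings of lengths $k\le l$ force the following zeros of $\varphi_\nu f$.
\begin{itemize}
\item There are $2k(l-1)$ zeros $x=w_1w_ix'$, $i=2,3$, where $x$ is in the shorter string and $x',w_1x'$ are in the longer one. To get them with multiplicity, specialize the strings one at a time from the longest, dividing out the wheel factors at each step.
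\item There are $2k$ further zeros at the positions where the two strings contain a string longer than $l$.
\end{itemize}
The total $2kl$ is the degree of $\varphi_\nu^*\cL_n$ in the ratio of the two strings. So $\varphi_\nu f$ divided by these theta functions has constant multipliers.

Let $\epsilon^\nu=\epsilon_{\nu'_1}*\epsilon_{\nu'_2}*\cdots$, where $\nu'$ is the conjugate partition. In a non-zero term of $\varphi_\mu\epsilon^\nu$, the successive points of each string lie in factors strictly further to the left. Hence $\epsilon^\nu\in\mathcal G_\nu$, and $\varphi_\nu\epsilon^\nu$ is a single non-zero term. A non-zero entire function with constant multipliers is a monomial, so $\varphi_\nu\epsilon^\nu$ has only the forced zeros.

Therefore $f\mapsto\varphi_\nu f/\varphi_\nu\epsilon^\nu$ embeds the $\nu$th quotient of the filtration into the direct image of the structure sheaf of $\prod_kE^{(m_k)}$. It follows that the $\epsilon^\nu$ form a basis of $H^0(\cW_n)$. It also follows that $h^0(\cW_n(m\sH))\le\sum_\nu\prod_k\binom{km+m_k-1}{m_k}$, which gives (ii).

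Finally,
\[
\frac{\epsilon_m*\epsilon_n}{\epsilon_{m+n}}=\sum_{|I|=m}\ \prod_{a\in I,\,b\notin I}\frac{\theta(w_2z_a/z_b)\,\theta(w_3z_a/z_b)}{\theta(z_a/z_b)\,\theta(w_2w_3z_a/z_b)} .
\]
By Ruijsenaars' identity \cite{R}, this sum is invariant under the inversion of all $z_a$. So the $\epsilon_n$ commute.
\end{proof}

\section{Analytic continuation}
Consider a finite directed graph, and put $x^e=x_k/x_l$ for an edge $e$ from $k$ to $l$. For a cycle $C$, write $b^C=\prod_{e\in C}b_e$.

\begin{lem}\label{lem:cont}
Let $|Q|<1$, and let $F$ be holomorphic on $(\C^\times)^n$. The average of $F(x)/\prod_e(b_ex^e;Q)_\infty$ over the unit torus continues meromorphically from $|b_e|<1$ to all $b_e$. It is holomorphic in the $b_e$, in $Q$, and in the parameters of $F$, except where $Q^mb^C=1$ for some $m\ge0$ and some simple directed cycle $C$.
\end{lem}
Linear factors are covered too, since $1-bx=(bx;Q)_\infty/(Qbx;Q)_\infty$.
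\begin{proof}
Keep the $b_e$ bounded. Regard the first $L$ factors of each infinite product as $L$ parallel edges, whose parameters we again call $b_e$. Absorb the other factors in $F$. Then $F$ is holomorphic for $R^{-1}<|x_k|<R$, where $R\to\infty$ as $L\to\infty$.

For $F=x^{\mathbf m}$, the average is the sum of $b^\phi$ over the non-negative integer flows $\phi$ whose divergence is prescribed by $\mathbf m$. Multiply it by $\prod_C(1-b^C)$, taken over all $K$ simple cycles. If $\phi_e\ge K$ along some cycle, the coefficient of $b^\phi$ cancels, by adding or removing this cycle in the expansion of the product. Otherwise the edges with $\phi_e\ge K$ form an acyclic graph, and a cut through such an edge gives $\phi_e\le|\mathbf m|+\mathrm{const}$.

So the product is a polynomial of size at most $A^{|\mathbf m|}$ times a polynomial in $|\mathbf m|$, where $A=\prod_e\max(1,|b_e|)$ is bounded independently of $L$. For $R>A$, the sum over the Laurent coefficients of $F$ converges locally uniformly.
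\end{proof}

\section{Total differences}\label{app:total}
We prove Lemma \ref{lem:total}. The substitution
\[
q_j\to q_j^{-1},\qquad S_j(x)\to S_j(q_jx),\qquad W(x)\to W(q_bx),\qquad\tilde s\to1/\tilde s
\]
preserves \eqref{contr}, \eqref{root}, \eqref{diff} and the form of the claim. So we may assume $\hat q_j=q_j$. Put $T=q_c$, $P=Tq_dq_e=q_b^{-1}$, $y=Pu$ and $B(u)=S_c(Pu)$. Also put $\Pi'=(1-T)(1-q_d)(1-q_e)$. Then
\[
\langle S_b(x)B(u)\rangle=r(u/x),\qquad r(g)=\Lambda[q_dg+q_eg-g-q_dq_eg].
\]
By \eqref{root}, $\no{S_b(Pu)B(Tu)}=\no{S_b(u)B(u)}$.

We use the following rule. Let $F$ be symmetric, with simple poles at $x_k=\xi$, and suppose that its residue at $x_1=\xi$ is regular at $x_2=\xi$. Then, as $R$ increases past $|\xi|$, the integral $\int_RF$ jumps by $\int_{|\xi|}\mathrm{Res}_{x_1=\xi}F$. Residues are taken with respect to $dx_1/x_1$. The regularity will always come from the double zero of $\Omega_b$ at $x_1=x_2$.

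Let $F=W\prod_kr(u/x_k)\,\no{\prod_kS_b(x_k)B(u)}$. The integral $\int_RF$ equals $G_b(W)B(u)$ for large $R$, and $B(u)G_b(W^y)$ for small $R$. Let $F_1(u)$ and $F_2(u)$ be the residues at $x_1=u$ and $x_1=q_dq_eu$. The left side of the lemma is $J_1(u)+J_2(u)$, where
\[
J_1(u)=\int_{|u|}F_1(u),\qquad J_2(u)=\int_{|q_dq_eu|}F_2(u).
\]

By \eqref{diff}, $W(Pu,\dots)=\tilde s(y)^{-1}\prod_{k\ge2}\Lambda[-\bar\Pi'x_k/u]\,W(u,\dots)$. Also $r(Tg)=\Lambda[\Pi'g]\,r(g)$. Hence $F_2(Tu)=\kappa F_1(u)$, with
\[
\kappa=\tilde s(y)^{-1}\det[q_d+q_e-q_dq_e]^{-1}\prod_{k\ge2}\det[\Pi'u/x_k].
\]
If $b=4$, then $\det[\Pi'g]=\eta(g)$, and the first determinant is $1$. If $b\le3$, one of $q_d,q_e$ equals $p$, and the first determinant is $-p$. In that case $\det[\Pi'g]$ is $p^{-1}$ on the colors $0,b$ and $p$ on the others. In both cases the product over $k\ge2$ equals $p$. Therefore $\kappa=-1/s'(y)$, and $J_2(Tu)=\kappa\int_{|Pu|}F_1(u)$.

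As a function of $x=x_k$, the factor $\Omega_b$ in $F_1(u)$ has poles at $q_jP^mu$ and $q_j^{-1}P^{-m}u$, for $j\ne b$ and $m\ge0$. It has a double zero at $u$. The factor $r(u/x)$ has zeros at $q_du,q_eu$ and poles at $u,q_dq_eu$. So the only poles in $|P|\le|x/u|\le1$ are $Tu$ and $q_dq_eu$. Denote the residues at $x_2=Tu$ and $x_2=q_dq_eu$ by $F_3(u)$ and $F_4(u)$. We get
\begin{equation}\label{J}
J_1(u)-\kappa^{-1}J_2(Tu)=J_3(u)+J_4(u),\qquad J_3=\int_{|Tu|}F_3,\quad J_4=\int_{|q_dq_eu|}F_4 .
\end{equation}

Now $F_4(Tu)$ is a double residue at the points $Tu$ and $Pu$, where $W$ is regular. Taking the residues in the opposite order gives
\[
F_4(Tu)=\mathrm{Res}_{x_2=Tu}F_2(Tu)=\kappa F_3(u).
\]
We claim that $F_3(u)$ has no poles in $|P|\le|x/u|\le|T|$. The candidates are $Tu$, $q_dq_eu$, $T^2u$, $Tq_du$ and $Tq_eu$. The first is canceled by the zero of $\Omega_b$. The next two lie outside the annulus, because $|T|<|q_dq_e|$. The last two are simple, and are canceled by the wheel conditions. Therefore $J_4(Tu)=\kappa J_3(u)$.

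Together with \eqref{J}, this gives $J_1(u)+J_2(u)=\Xi(u)+\kappa^{-1}\Xi(Tu)$ with $\Xi=J_2+J_4$. Since $\kappa^{-1}=-s'(y)$, the lemma follows. \qed

\end{document}
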